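# $C^0$ stability of torsion-free $G_2$-structures from one weighted energy estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** C. Li and Y. Li recently proved that torsion-free $G_2$-structures are stable under the Laplacian flow for $C^0$-small exact perturbations. Their proof combines heat semigroup estimates in Hölder spaces with the stability theorem of Lotay and Wei. We give a short proof that uses neither. A single weighted $L^2$ estimate, obtained by integration by parts, provides the $C^0$ bound, the smoothing of all derivatives, and the passage from $L^2$ decay to smooth convergence.

## 1. Introduction

Let $\bar\varphi$ be a torsion-free $G_2$-structure on a compact connected 7-manifold $M$ without boundary. Unless a subscript indicates otherwise, norms, integrals, distances and the operators $\nabla$, $*$, $d^*$, $\Delta=dd^*+d^*d$ refer to the metric of $\bar\varphi$. In particular $\nabla\bar\varphi=0$. All forms are smooth, and $\|\cdot\|_p$ is the $L^p$ norm.

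Bryant's Laplacian flow [2] and its DeTurck modification [3] are

$$\partial_t\varphi=\Delta_\varphi\varphi,\qquad d\varphi=0, \tag{LF}$$

$$\partial_t\tilde\varphi=\Delta_{\tilde\varphi}\tilde\varphi+\mathcal L_{V(\tilde\varphi)}\tilde\varphi,\qquad d\tilde\varphi=0. \tag{DF}$$

We allow any vector field $V$ with the following two properties.

- **(V1)** $V(\bar\varphi+\theta)=v(\theta)\nabla\theta$, where the linear map $v(\theta)$ depends smoothly on $x\in M$ and on $\theta(x)$ near $0$.
- **(V2)** The linearization of $\varphi\mapsto\Delta_\varphi\varphi+\mathcal L_{V(\varphi)}\varphi$ at $\bar\varphi$ equals $-\Delta$ on closed 3-forms.

The field of Bryant and Xu [3, §2], used in [9] and [10], has these properties. The Appendix constructs such a field in a few lines.

**Theorem.** *There are positive constants $\delta_0,\lambda,C_0,C_1,\dots$, depending only on $(M,\bar\varphi,V)$, with the following property. Let $\varphi_0$ be a closed $G_2$-structure with $\delta:=\|\varphi_0-\bar\varphi\|_\infty\le\delta_0$.*

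*(a) The solution of (DF) starting at $\varphi_0$ exists for all $t\ge0$, and*

$$\min(t,1)^{j/2}\,\|\nabla^j(\tilde\varphi(t)-\bar\varphi)\|_\infty\le C_j\delta\qquad(j\ge0,\ t>0).$$

*If $[\varphi_0]=[\bar\varphi]$, the right side can be replaced by $C_j\delta e^{-\lambda t}$.*

*(b) If $[\varphi_0]=[\bar\varphi]$, the solution of (LF) starting at $\varphi_0$ exists for all $t\ge0$ and converges in $C^\infty$ to a point of $\mathrm{Diff}^0(M)\cdot\bar\varphi$.*

### Previous results

Bryant [2] expected (b) to hold for perturbations that are small in an appropriate norm. The preprint of Xu and Ye [13] gives stability in what they call a strong $C^{2,\mu}$ neighbourhood. Lotay and Wei [10] proved (b) assuming smallness of derivatives up to order at least nine.

The best known result is that of Li and Li [9]. Their Theorem 1.2 is (b), and their Theorem 1.1 is (a) for $t\le1$. I know of no other proof of these statements. They estimate the heat semigroup between Hölder spaces, then use Duhamel's formula to obtain a quadratic inequality for a time-weighted Hölder norm. This makes the solution $C^9$-small at time 1, where they apply the Lotay–Wei theorem. The proof of that theorem in turn uses Shi-type curvature estimates.

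For the Ricci–DeTurck flow, smoothing of $C^0$-small perturbations goes back to Simon [11]; see also Koch and Lamm [8].

### What is new

The contribution is the proof. Lemma 2 bounds every derivative of the solution at $(x,t)$ by an $L^2$ average of the initial data at scale $\sqrt t$ around $x$. The average is controlled by the $C^0$ norm, which handles short times. When $t=1$ it is also controlled by the $L^2$ norm, which handles long times.

This one lemma thus replaces the Hölder theory of [9] and the higher-order estimates of [10]. The argument uses no Hölder norms, heat kernels, Duhamel formula, interpolation inequalities, maximum principle, or earlier stability theorem. It also shows that a single $\delta_0$ works for all orders $j$.

The individual devices are classical. Exponential weights go back to Gaffney [5] and Davies [4]. Summing derivatives against powers of $t$ is Bernstein's device, which [9] uses for the linear heat equation. Bounding half of the derivatives pointwise to make an energy estimate linear is familiar from nonlinear wave equations [7]. The form (5) of the equation and the $L^2$ decay argument appear in [10]; see also [9, 13]. We reprove both.

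### Standard facts used

We use short-time existence and uniqueness for strongly parabolic systems. On a closed manifold, a smooth quasilinear second-order system that is strongly parabolic at a smooth initial value has a unique smooth solution on $M\times[0,\tau]$ for some $\tau>0$ ([12, Ch. 15, §8], [6, Theorem 1.1]). No estimate for $\tau$ or for the solution is needed. Uniqueness for (LF) [3, Theorem 0.1] is used only to speak of *the* solution in (b).

We also use three textbook inequalities. The Weitzenböck formula and commutation of covariant derivatives give, for every form $\eta$,

$$|\nabla^k\Delta\eta-\nabla^*\nabla\nabla^k\eta|\le C(k)\sum_{j=0}^k|\nabla^j\eta|. \tag{1}$$

By Hodge theory there is $\Lambda>0$ such that every closed 3-form $\eta$, with harmonic part $h$, satisfies

$$\|\eta\|_2^2+\|\nabla\eta\|_2^2\le\Lambda\big(\|d^*\eta\|_2^2+\|h\|_2^2\big). \tag{2}$$

Finally, rescaling the Sobolev embedding $W^{4,2}\subset C^0$ in dimension 7 gives, for tensors $S$ of a fixed type,

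$$|S(x)|^2\le Cr^{-7}\sum_{i=0}^4r^{2i}\int_{B(x,r)}|\nabla^iS|^2\qquad(x\in M,\ 0<r\le1). \tag{3}$$

## 2. The equation

Let $\varphi=\bar\varphi+\theta$ be closed. By Cartan's formula,

$$\Delta_\varphi\varphi+\mathcal L_{V(\varphi)}\varphi=d\big(-*_\varphi d*_\varphi\varphi+V(\varphi)\lrcorner\varphi\big).$$

The form $*_\varphi\varphi$ is a universal pointwise function of $\varphi$, and $\nabla\varphi=\nabla\theta$. Together with (V1), this shows that the bracket equals $B(\theta)\nabla\theta$, where the linear map $B(\theta)$ depends smoothly on $x$ and $\theta(x)$. Property (V2) says that $d(B(0)\nabla\theta)=-\Delta\theta$ for closed $\theta$.

Put $b(\theta)=B(\theta)-B(0)$. Since $b(0)=0$, we can fix $\varepsilon\in(0,1]$ such that, for $|\theta|\le2\varepsilon$, the form $\bar\varphi+\theta$ is positive, $b(\theta)$ is defined, and its operator norm satisfies

$$|b(\theta)|\le\beta:=\min\{1/28,\ \Lambda^{-1/2}\}. \tag{4}$$

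For closed $\theta=\tilde\varphi-\bar\varphi$ in this range, (DF) is equivalent to

$$\partial_t\theta=-\Delta\theta+dF,\qquad F=b(\theta)\nabla\theta. \tag{5}$$

We regard (5) as an equation for *arbitrary* 3-forms with $|\theta|<2\varepsilon$. (See [1] for a related extension to non-closed forms.) The principal symbol of $\Delta\theta-dF$ differs from $|\xi|^2\,\mathrm{Id}$ by at most $\beta|\xi|^2$ in norm. So (5) is strongly parabolic and has a unique short-time solution.

**Lemma 1.** *Let $\theta$ solve (5), with $\theta(0)$ closed and with harmonic part $h$. Then $\theta(t)-\theta(0)$ is exact, so $\bar\varphi+\theta$ solves (DF). Moreover, with $\lambda=1/(2\Lambda)$,*

$$\|\theta(t)\|_2^2\le e^{-2\lambda t}\|\theta(0)\|_2^2+\Lambda\|h\|_2^2.$$

*Proof.* The form $d\theta$ solves $(\partial_t+\Delta)d\theta=0$ with zero initial value, so it vanishes. Hence $\partial_t\theta=d(F-d^*\theta)$. It follows that $\theta(t)-\theta(0)$ is exact and that $\theta(t)$ has harmonic part $h$. By (4) and (2),

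$$\frac d{dt}\|\theta\|_2^2=2\int\langle F-d^*\theta,d^*\theta\rangle\le\beta^2\|\nabla\theta\|_2^2-\|d^*\theta\|_2^2\le-\Lambda^{-1}\|\theta\|_2^2+\|h\|_2^2.$$

Integrating gives the claim. ∎

## 3. The weighted energy estimate

**Lemma 2.** *Let $\theta$ solve (5) on $M\times[0,T]$, where $T\le1$, and suppose that*

$$t^{j/2}|\nabla^j\theta|\le\varepsilon\qquad(0\le j\le5).$$

*Then for every $j\ge0$, $x\in M$ and $t\in(0,T]$,*

$$t^j|\nabla^j\theta(x,t)|^2\le C\,t^{-7/2}\int_M|\theta(y,0)|^2\,e^{-\operatorname{dist}(x,y)/\sqrt t}\,dy, \tag{6}$$

*where $C$ depends only on $j$ and $(M,\bar\varphi,V)$. In particular,*

$$t^{j/2}\|\nabla^j\theta(t)\|_\infty\le C\min\big\{\|\theta(0)\|_\infty,\ t^{-7/4}\|\theta(0)\|_2\big\}. \tag{7}$$

*Proof.* For each $j$, (6) implies (7), because the weight is at most 1 and

$$\int_M e^{-\operatorname{dist}(x,y)/r}\,dy=\int_0^\infty e^{-s}\operatorname{vol}B(x,rs)\,ds\le Cr^7.$$

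It suffices to prove the following.

> **Claim.** Let $m\ge5$. If $t^{j/2}|\nabla^j\theta|\le K$ for $j\le m$, then (6) holds for $j\le2m-4$, with a constant depending only on $m$, $K$ and $(M,\bar\varphi,V)$.

Indeed, the hypothesis of the Claim holds for $m=5$ with $K=1$. Since $2m-4\ge m+1$ and $\|\theta(0)\|_\infty\le1$, its conclusion for $m$ gives, through (7), its hypothesis for $m+1$. The lemma follows by induction.

To prove the Claim, write $u_k=\nabla^k\theta$ and let $0\le k\le2m$. Constants below depend only on $m$, $K$ and $(M,\bar\varphi,V)$.

**Step 1: the nonlinear term.** By the chain and product rules, $\nabla^kF$ is the sum of $(\mathrm{Id}\otimes b(\theta))u_{k+1}$ and finitely many terms bounded by

$$C|u_{j_1}|\cdots|u_{j_q}|,\qquad q\ge1,\quad k\ge j_1\ge\dots\ge j_q\ge1,\quad j_1+\dots+j_q\le k+1.$$

Since $k+1\le2m+1$, only $j_1$ can exceed $m$. Bound each of the other factors by $Kt^{-j_i/2}$. As $t\le1$, we obtain

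$$|\nabla^kF|\le\beta|u_{k+1}|+R_k,\qquad R_k=C\sum_{j=1}^kt^{(j-k-1)/2}|u_j|. \tag{8}$$

Note that $R_0=0$.

**Step 2: integration by parts.** Fix $x\in M$ and $r>0$ with $r^2\le T$. Set

$$w=e^{-\operatorname{dist}(x,\cdot)/r},\qquad I_k(t)=\int_M|u_k|^2\,w.$$

The weight $w$ is Lipschitz and independent of time, and $|\nabla w|\le w/r$ almost everywhere. Hence

$$|\nabla(wu_k)-wu_{k+1}|\le r^{-1}|u_k|\,w. \tag{9}$$

Apply $\nabla^k$ to (5), pair with $wu_k$, use (1), and integrate by parts once:

$$\tfrac12I_k'\le-\int\langle\nabla(wu_k),u_{k+1}\rangle+7\int|\nabla(wu_k)|\,|\nabla^kF|+C\sum_{j=0}^kI_j.$$

Here the middle term bounds $\int\langle d^*(w\theta),F\rangle$ when $k=0$, and $\int\langle\nabla^*(wu_k),\nabla^{k-1}dF\rangle$ when $k\ge1$. The factor 7 is valid for every $k$, because each of $d$, $d^*$, $\nabla^*$ is $\nabla$ followed by a parallel linear map of norm at most $\sqrt7$.

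Inserting (8) and (9) gives

$$\tfrac12I_k'\le\int\Big[-|u_{k+1}|^2+\frac{|u_k||u_{k+1}|}{r}+7\Big(|u_{k+1}|+\frac{|u_k|}{r}\Big)\big(\beta|u_{k+1}|+R_k\big)\Big]w+C\sum_{j=0}^kI_j.$$

Since $7\beta\le\frac14$ and $r\le1$, Young's inequality yields

$$I_k'\le-I_{k+1}+C\sum_{j=1}^kt^{j-k-1}I_j+Cr^{-2}\sum_{j=0}^kI_j. \tag{10}$$

**Step 3: summation.** Put $D_k=t^kI_{k+1}$. Differentiating the factor $t^k$ in $t^kI_k$ contributes $kD_{k-1}$ when $k\ge1$. So (10) and $t\le1$ give a constant $A>0$ such that, for all $k\le2m$,

$$(t^kI_k)'\le-D_k+A\sum_{j=0}^{k-1}D_j+Ar^{-2}\sum_{j=0}^kt^jI_j.$$

Multiply by $a^k$, where $a=1/(1+A)$, and sum over $k$. The total coefficient of $D_j$ is at most $-a^j+A\sum_{k>j}a^k=0$. Therefore

$$E(t):=\sum_{k=0}^{2m}a^kt^kI_k(t)\qquad\text{satisfies}\qquad E'\le Cr^{-2}E.$$

Since $\theta$ is smooth up to $t=0$, we have $E(0)=I_0(0)$. Integrating over $[0,r^2]$ gives

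$$E(r^2)\le e^C\int_M|\theta(0)|^2\,w.$$

Finally, let $j\le2m-4$ and apply (3) to $u_j$ at time $r^2$. Since $w\ge e^{-1}$ on $B(x,r)$,

$$r^{2j}|u_j(x,r^2)|^2\le Cr^{-7}E(r^2)\le Cr^{-7}\int_M|\theta(0)|^2\,w.$$

This is (6) at $t=r^2$. ∎

## 4. Proof of the Theorem

**(a)** Assume $\delta<\varepsilon$. Let $\theta$ be the maximal solution of (5) in $\{|\theta|<2\varepsilon\}$ with $\theta(0)=\varphi_0-\bar\varphi$, defined on $[0,T_*)$. By Lemma 1, $\tilde\varphi=\bar\varphi+\theta$ solves (DF). The harmonic part $h$ of $\theta(0)$ satisfies $\|h\|_2\le\|\theta(0)\|_2\le C\delta$, and $h=0$ if $[\varphi_0]=[\bar\varphi]$.

The function

$$N(t)=\max_{0\le j\le5}\ \min(t,1)^{j/2}\|\nabla^j\theta(t)\|_\infty$$

is continuous on $[0,T_*)$, and $N(0)=\delta<\varepsilon$. Suppose that $N\le\varepsilon$ on $[0,T]$ for some $T<T_*$. We claim that, for all $j\ge0$ and $0<t\le T$,

$$\min(t,1)^{j/2}\|\nabla^j\theta(t)\|_\infty\le C(j)\big(\delta e^{-\lambda t}+\|h\|_2\big), \tag{11}$$

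with $C(j)$ independent of $T$ and $\varphi_0$.

For $t\le1$, this follows from the first bound in (7). For $t\ge1$, consider the solution $s\mapsto\theta(t-1+s)$ on $[0,1]$. It satisfies the hypothesis of Lemma 2, because $s\le\min(t-1+s,1)$. The second bound in (7) gives

$$\|\nabla^j\theta(t)\|_\infty\le C\|\theta(t-1)\|_2,$$

and Lemma 1 now gives (11).

In particular $N\le C_*\delta$ on $[0,T]$, with $C_*\ge1$ independent of $T$ and $\varphi_0$. Set $\delta_0=\varepsilon/(2C_*)$. If $\delta\le\delta_0$, there can be no first time at which $N=\varepsilon$. Thus (11) and $|\theta|\le\varepsilon$ hold up to $T_*$.

Suppose $T_*<\infty$. By (11) and (5), all space and time derivatives of $\theta$ are bounded on $[T_*/2,T_*)$. So $\theta$ extends smoothly to $t=T_*$, with $|\theta|\le\varepsilon$. Short-time existence then continues it past $T_*$, a contradiction. Hence $T_*=\infty$, and (11) gives both estimates in (a).

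**(b)** By (a), (5) and (V1), the vector field $X_t=-V(\tilde\varphi(t))$ is smooth on $M\times[0,\infty)$ and decays exponentially with all its space and time derivatives. Substitute $t=s/(1-s)$. The field

$$Y_s=(1-s)^{-2}X_{s/(1-s)}$$

then extends smoothly to $M\times[0,1]$, with $Y_1=0$. Since $M$ is compact, $Y$ generates a smooth isotopy $\zeta_s$, $0\le s\le1$, with $\zeta_0=\mathrm{id}$.

The diffeomorphisms $\chi_t=\zeta_{t/(1+t)}$ satisfy $\partial_t\chi_t=X_t\circ\chi_t$ and converge in $C^\infty$ to $\zeta_1\in\mathrm{Diff}^0(M)$. The closed $G_2$-structures $\varphi(t)=\chi_t^*\tilde\varphi(t)$ satisfy $\varphi(0)=\varphi_0$ and

$$\partial_t\varphi=\chi_t^*\big(\partial_t\tilde\varphi-\mathcal L_{V(\tilde\varphi)}\tilde\varphi\big)=\chi_t^*\big(\Delta_{\tilde\varphi}\tilde\varphi\big)=\Delta_\varphi\varphi.$$

So $\varphi(t)$ solves (LF) for all $t\ge0$. Since $\tilde\varphi(t)\to\bar\varphi$ in $C^\infty$, we conclude that $\varphi(t)\to\zeta_1^*\bar\varphi$ in $C^\infty$. ∎

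## Appendix: a vector field satisfying (V1) and (V2)

This is a condensed form of the computation in [3, §2]. Put $\bar\psi=*\bar\varphi$. We use the following linear algebra of $G_2$ (see [2] and [3, §2.1]).

- Every 3-form is uniquely $\theta=3f\bar\varphi+*(\alpha\wedge\bar\varphi)+\gamma$, with $f$ a function, $\alpha$ a 1-form and $\gamma\in\Omega^3_{27}$.
- The derivative of $\varphi\mapsto*_\varphi\varphi$ at $\bar\varphi$ in the direction $\theta$ is $4f\bar\psi+\alpha\wedge\bar\varphi-*\gamma$.
- The space $\Omega^2_7$ consists of the forms $X\lrcorner\bar\varphi=*(X^\flat\wedge\bar\psi)$, and $*(\omega\wedge\bar\varphi)=3\pi_7\omega-\omega$ for every 2-form $\omega$.

Let $L$ be the linearization of $\varphi\mapsto-*_\varphi d*_\varphi\varphi$ at $\bar\varphi$. Since $d\bar\varphi=0$ and $d\bar\psi=0$,

$$L\theta+d^*\theta=-*d\big(7f\bar\psi+2\alpha\wedge\bar\varphi\big)=2\,d\alpha-\big(7*(df\wedge\bar\psi)+6\,\pi_7d\alpha\big).$$

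The last bracket lies in $\Omega^2_7$ and is linear in $\nabla\theta$. Define $V=V(\bar\varphi+\theta)$ by setting $V\lrcorner\bar\varphi$ equal to this bracket. Then (V1) holds. For closed $\theta$,

$$d\big(L\theta+V\lrcorner\bar\varphi\big)=d\big(2\,d\alpha-d^*\theta\big)=-\Delta\theta,$$

which is (V2).

## References

1. L. Bedulli and L. Vezzoni, *A remark on the Laplacian flow and the modified Laplacian co-flow in $G_2$-geometry*, arXiv:2005.03332.
2. R. Bryant, *Some remarks on $G_2$-structures*, Proceedings of Gökova Geometry-Topology Conference 2005 (2006), 75–109.
3. R. Bryant and F. Xu, *Laplacian flow for closed $G_2$-structures: short time behavior*, arXiv:1101.2004.
4. E. B. Davies, *Explicit constants for Gaussian upper bounds on heat kernels*, Amer. J. Math. 109 (1987), 319–333.
5. M. P. Gaffney, *The conservation property of the heat equation on Riemannian manifolds*, Comm. Pure Appl. Math. 12 (1959), 1–11.
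6. H. Huang, *The Cauchy problem for fully nonlinear parabolic systems on manifolds*, arXiv:1506.05030.
7. S. Klainerman, *Global existence for nonlinear wave equations*, Comm. Pure Appl. Math. 33 (1980), 43–101.
8. H. Koch and T. Lamm, *Geometric flows with rough initial data*, Asian J. Math. 16 (2012), 209–235.
9. C. Li and Y. Li, *$C^0$ stability of torsion-free $G_2$ structures along the Laplacian flow*, arXiv:2611.26144.
10. J. D. Lotay and Y. Wei, *Stability of torsion-free $G_2$ structures along the Laplacian flow*, J. Differential Geom. 111 (2019), 495–526.
11. M. Simon, *Deformation of $C^0$ Riemannian metrics in the direction of their Ricci curvature*, Comm. Anal. Geom. 10 (2002), 1033–1074.
12. M. E. Taylor, *Partial Differential Equations III: Nonlinear Equations*, 2nd ed., Springer, 2011.
13. F. Xu and R. Ye, *Existence, convergence and limit map of the Laplacian flow*, arXiv:0912.0074.
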